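# Concurrent Undecidability: finite programs with shared first-order store

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contextual equivalence of *finite* terms (terms without loops or recursion) in a call-by-value concurrent language with first-order store, when a term may share references with its context. Under sequential consistency the equivalence is undecidable, already for straight-line terms that read two shared cells and compare the values for equality. Under release/acquire it is undecidable even for finite data: ten shared cells over a fixed finite set of values suffice. Neither result needs a function in the interface.

In both cases the equivalence is not recursively enumerable, so finite programs admit no complete proof system and no effective fully abstract model. This is a counterpart of Loader's theorem for shared-memory concurrency. We also determine exactly which types of free variables keep the problem decidable under sequential consistency.

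## 1 Introduction

One reason for seeking a fully abstract semantics is to remove the quantification over contexts from contextual equivalence, so that equivalences can be calculated. For programs without loops or recursion, one may hope that the calculation always succeeds. Loader [14] used higher-order types to refute this hope for finitary PCF. For sequential programs with first-order store, game semantics fulfils it at low-order types, even when references are shared with the context [15].

Quémerais, Jaber, Sakayori and Sangiorgi [17] recently gave an operational game semantics for a concurrent language with first-order store. They assume that term and context have no location in common, and leave shared store to future work. Shared store is the relevant case when a compiler rewrites a few memory accesses of a concurrent program. We show that in this case the hope fails, even at order zero. The following example shows the cause.

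**Example 1.** Let $x,y$ be distinct Boolean cells. Write $x?v$ for a read of $x$ that diverges unless it finds $v$, and $\oplus$ for nondeterministic choice. Consider

$$M_1 \triangleq x?\mathsf{false};\ x?\mathsf{true}$$
$$M_2 \triangleq \big(M_1 \parallel ((x?\mathsf{true};\,y?\mathsf{false}) \oplus (y?\mathsf{true};\,x?\mathsf{false}))\big);\ ()$$

A context that could set both cells from false to true in one step would distinguish these terms. Our contexts write one cell at a time. Just before or just after $x$ changes, the two cells therefore differ, and $M_2$ may notice this. So the terms are equivalent.

A context must thus reach its target memory by some route, and a finite term can inspect finitely many places on that route. Deciding equivalence requires deciding whether some route, of any length, passes every inspection. We build terms for which such a route has to spell a halting computation of a Turing machine.

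Our first main result (Theorem 5) does this for the language of [17], whose memory is sequentially consistent (SC). The terms are deterministic, single-threaded and always terminating, and they never write to shared memory. They read two cells holding integers or references, and use only equality on the values.

With finitely many values this cannot be done under SC. Our second main result (Theorem 7) shows that it can under release/acquire (RA), the memory model given by the release and acquire accesses of C11. The difficulty is that a value no longer identifies the write that produced it, so a reader cannot tell how much time separates two of its reads. We force the context to run two computations that never synchronise, and we locate a moment in them by planting markers in the order of writes.

Our third result (Theorem 13) classifies the types of free variables under SC. Equivalence is decidable exactly when no function can be passed to the context and every shared cell has finitely many possible contents.

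## 2 Target Language and Operational Semantics

We use the language of [17]. Its types are

$$\iota ::= \mathsf{Unit}\mid\mathsf{Bool}\mid\mathsf{Int}\qquad \rho ::= \mathsf{ref}\,\iota\mid\mathsf{ref}\,\rho\qquad \sigma,\tau ::= \iota\mid\rho\mid\sigma\times\tau\mid\sigma\to\tau .$$

It is a call-by-value λ-calculus with constants, pairs, conditionals and recursion. It also has allocation $\mathsf{ref}\,V$, dereferencing $!V$, assignment, an atomic compare-and-swap $\mathsf{CAS}\,V\,W_1\,W_2$, and parallel pairs $M\parallel N$. There is no arithmetic. A term is *finite* if it contains no location and uses recursion only in the divergent term $\Omega$.

We use the following abbreviations:

- $V=W$ is $\mathsf{let}\ c=\mathsf{ref}\,V\ \mathsf{in}\ \mathsf{CAS}\,c\,W\,W$;
- $M\oplus N$ is $\mathsf{let}\ c=\mathsf{ref}\,\mathsf{false}\ \mathsf{in\ if}\ \mathsf{snd}(c:=\mathsf{true}\parallel{!c})\ \mathsf{then}\ M\ \mathsf{else}\ N$;
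- $\mathsf{assume}\,M$ is $\mathsf{if}\ M\ \mathsf{then}\ ()\ \mathsf{else}\ \Omega$;
- $z?v$ is $\mathsf{assume}\,(!z=v)$.

No other code can reach the cells $c$. In both memory models below, accesses to them put no constraint on other accesses, and we ignore them.

**Definition 2** (Contextual equivalence). For $\Gamma\vdash M,N:\tau$, we write $M\preceq N$ if, for every context $C$ that closes them to programs of type $\mathsf{Unit}$, convergence of $C[M]$ implies convergence of $C[N]$. We write $M\simeq N$ if $M\preceq N$ and $N\preceq M$.

**Sequential consistency.** Under SC, the components of a parallel pair interleave their steps on one store. Each step accesses at most one location, and a program converges if some run terminates. We use the CIU theorem [17, Section 2]: in Definition 2 it suffices to consider configurations $(E[M\gamma];S)$, where $S$ is a store, $\gamma$ substitutes closed values for the free variables, and $E ::= \bullet\mid V\,E\mid E\parallel M\mid M\parallel E$.

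**Release/acquire.** We use the standard declarative model [12]. A program is run without a store, and a read may return any value of the right type. Each memory step emits an event:

- a *write*, for an allocation or an assignment;
- a *read*, for a dereferencing or a failed CAS;
- an *update*, for a successful CAS. An update counts as both a read and a write.

*Program order* $\mathit{po}$ relates an event to every later one, unless they come from opposite sides of a parallel pair.

**Definition 3.** An *execution* consists of the events of a terminating run and two relations. The relation $\mathit{rf}$ gives each read a *source*, which is a write of the same value to the same location. The *modification order* $<$ totally orders the writes to each location. Let $\mathit{hb}=(\mathit{po}\cup\mathit{rf})^+$. The execution is *consistent* if:

- (Acy) $\mathit{hb}$ is irreflexive;
- (CoW) if $u\ \mathit{hb}\ u'$ are writes to one location, then $u<u'$;
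- (CoR) if $e$ has source $u$, there is no $u'$ with $u<u'$ and $u'\ \mathit{hb}\ e$;
- (At) an update is the immediate $<$-successor of its source.

A program converges under RA if it has a consistent execution.

We write ${\downarrow}e$ for the set consisting of $e$ and its $\mathit{hb}$-predecessors, and similarly for sets of events.

## 3 A Problem on Words

Both reductions start from the usual tableau of a Turing machine, written as a single word. For a relation $\mathsf H$ on letters, an *$\mathsf H$-word* is a word whose consecutive letters are related by $\mathsf H$.

**Lemma 4.** There are a finite alphabet $K$, letters $\alpha,\omega$, subsets $I,J,K_0\subseteq K$ and relations $\mathsf H,\mathsf V\subseteq K^2$ with the following properties.

1. In every $\mathsf H$-word $\lambda_0\cdots\lambda_n$ from $\alpha$ to $\omega$:
   - exactly one position $w$, the *width*, carries a letter of $J$, and $2\le w\le n-3$;
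   - the letters of $K_0$ are exactly those at positions $\le w$, and $\alpha$ occurs once;
   - the letters of $I$ occupy consecutive positions strictly between $0$ and $w$;
   - $K\times\{\lambda_{n-1},\lambda_n\}\subseteq\mathsf V$.
2. Call such a word an *$r$-solution* if it has exactly $r$ letters in $I$ and $(\lambda_i,\lambda_{i+w})\in\mathsf V$ for $1\le i\le n-w$. The set of $r\geq 1$ that have an $r$-solution is $\Sigma^0_1$-complete.
3. If there is an $r$-solution, there is one whose width is divisible by 6.

*Proof.* Fix a deterministic machine with a one-way tape, which never leaves the tape on the left, and whose halting problem on unary inputs is $\Sigma^0_1$-complete. A *symbol* is a tape symbol, a pair of a state and a tape symbol, or a separator $\dagger$. Let $F(a,b,c)$ be the next content of a square that holds $b$ and has neighbours $a,c$, with $F(a,\dagger,c)=\dagger$. For $r,s\ge1$ let $w=r+s+2$ and, writing $\square$ for the blank, put

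$$c_0\cdots c_w=\dagger\,(q_0,\square)\,1^r\,\square^s\,\dagger,\qquad c_{i+w}=F(c_{i-1},c_i,c_{i+1})\quad(i\ge1).$$

This sequence lists the successive configurations, except that a head running into a separator disappears. If it contains a halting state, the machine halts on $1^r$. Conversely, if the machine halts, the sequence contains a halting state for all large $s$.

Let $K$ consist of $\alpha,\omega',\omega$ and all triples of symbols, each in a marked and an unmarked version. Choose $\mathsf H$ so that the $\mathsf H$-words from $\alpha$ to $\omega$ are the words

$$\alpha\ (c_0c_1c_2)\ (c_1c_2c_3)\cdots(c_{n-3}c_{n-2}c_{n-1})\ \omega'\ \omega$$

in which $c_0\cdots c_w$ has the shape above, exactly the triples centred at $c_1,\dots,c_w$ are marked, and the last triple is unmarked and centred at a halting state. These conditions can be checked on adjacent letters.

Let $K_0$ consist of $\alpha$ and the marked triples. Let $I$ and $J$ be the marked triples with centre $1$ and $\dagger$ respectively. Let $\mathsf V$ relate $(abc)$ to every triple with centre $F(a,b,c)$, and every letter to $\omega'$ and $\omega$. The $r$-solutions then encode exactly the prefixes of the sequences above that reach a halting state. For (3), choose a suitable large $s$. ∎

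## 4 Undecidability under Sequential Consistency

This section proves the following theorem.

**Theorem 5.** Let $\theta$ be $\mathsf{Int}$ or a reference type. From $r$ one can compute finite terms $x,y:\mathsf{ref}\,\theta\vdash M_r,N_r:\mathsf{Bool}$ such that $M_r\simeq N_r$ under SC if and only if there is no $r$-solution. Both terms perform the same fixed sequence of reads, and return a Boolean combination of equalities between the values read.

#### Readings and histories

Let $\mathbb D$ be the infinite set of values of type $\theta$. A *state* is a pair $(a,b)\in\mathbb D^2$, giving the contents of $x$ and $y$. It is *diagonal* if $a=b$. A *history* is a nonempty finite sequence of states.

A *path* is a history in which each step changes exactly one cell, and its length is its number of steps. A path is *tidy* if its steps change the two cells alternately and no cell returns to a value that it has left.

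A *reading* is a finite sequence of pairs $(z,a)\in\{x,y\}\times\mathbb D$. It *fits* a history if its pairs can be matched, at nondecreasing times, with states in which $z$ holds $a$. The *scan* of a state $(a,b)$ is the reading $(x,a)(y,b)(x,a)$. The scan of a path, or of a list of paths, is obtained by concatenation.

A list of paths *occurs* in a history if each is a contiguous factor of it and starts no earlier than the previous one ends.

**Lemma 6.** If a list of paths occurs in a history, its scan fits that history. The converse holds if the history is a tidy path.

*Proof.* For the first claim, match the three pairs of each scan at the same time.

For the converse, suppose that $(x,a)(y,b)(x,a)$ fits. By tidiness $x$ holds $a$ throughout, so $(a,b)$ is the state at the middle read. If two distinct states of a tidy path agree on a cell, that cell is constant between them, and by alternation they are adjacent. Hence consecutive states of each scanned path are consecutive in the history. ∎

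#### The two terms

A *block* is a path of positive length whose diagonal states are exactly its first and last. Give the letters $\lambda\in K$ distinct even lengths, all at least 4, and let $L$ be the largest. A block has *label* $\lambda$ if it has the length of $\lambda$. Its *name* and its *link* are the contents of $x$ and of $y$ after its second step.

The set $\mathit{Goal}$ contains the scans of all lists that consist of, in this order:

- a block $B$ labelled $\alpha$;
- $r$ blocks with labels in $I$;
- a block with label in $J$ whose link is the name of $B$;
- a block labelled $\omega$.

The set $\mathit{Err}$ contains the readings $(z,a)(z,b)(z,a)$ with $a\ne b$, and the scans of the following:

- (E1) a path of length 2 that changes the same cell twice;
- (E2) an unlabelled block of length at most $L$, or a path of length $L$ whose only diagonal state is its first;
- (E3) a path made of two labelled blocks whose labels are not related by $\mathsf H$;
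- (E4) a list of $r+1$ blocks with labels in $I$;
- (E5) a list of two paths $B_1B_2$ and $B_3B_4$, each made of two labelled blocks, such that $\mathrm{link}(B_3)=\mathrm{name}(B_1)$, and either $\mathrm{link}(B_4)\ne\mathrm{name}(B_2)$ or the labels of $B_2,B_4$ are not related by $\mathsf V$.

Both sets contain readings of computably bounded length, and membership depends only on the cells read and on equalities between the values. Let $k$ be the sum of the two bounds. Both terms perform $k$ rounds, each reading $x$ and then $y$.

- $M_r$ returns true if and only if the resulting reading has a subsequence in $\mathit{Goal}$.
- $N_r$ returns true if and only if it has a subsequence in $\mathit{Goal}$ and a subsequence in $\mathit{Err}$.

#### Proof of Theorem 5

*Suppose that $\lambda_0\cdots\lambda_n$ is an $r$-solution of width $w$.* Starting from a diagonal state, build consecutive blocks $B_0,\dots,B_n$ with these labels by writing alternately to $x$ and $y$, beginning with $x$. Every value written is fresh, with two exceptions:

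- the last write of a block copies $x$ to $y$;
- for $i\ge w$, the second write of $B_i$ gives $y$ the name of $B_{i-w}$.

The resulting path $h$ is tidy, and a reading of $\mathit{Goal}$ fits it. Moreover $\mathrm{link}(B_j)=\mathrm{name}(B_i)$ holds exactly when $j=i+w$. By Lemma 6, no reading of $\mathit{Err}$ fits $h$.

Take the context that allocates $x$ and $y$ (and the values, if they are locations), runs the hole in parallel with the writes of $h$, and assumes that the hole returns true. It converges with $M_r$ and not with $N_r$.

*Suppose that there is no $r$-solution.* We first claim that if a reading of $\mathit{Goal}$ fits a path $h$, then so does a reading of $\mathit{Err}$.

Assume not. Then $h$ is tidy, by the first kind of error and (E1), so by Lemma 6 a goal list occurs in $h$. Cut the factor of $h$ from the $\alpha$-block to the $\omega$-block of this list at its diagonal states, obtaining blocks $B_0,\dots,B_n$. By (E2) they have labels $\lambda_0,\dots,\lambda_n$, and by (E3) these form an $\mathsf H$-word. Let $w$ be its width. By the goal and (E4), exactly $r$ labels lie in $I$. The goal also gives $\mathrm{link}(B_w)=\mathrm{name}(B_0)$.

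Since $w\ge2$, we may apply (E5) to $B_{i-1}B_i$ and $B_{i+w-1}B_{i+w}$. By induction on $i$, this gives $\mathrm{link}(B_{i+w})=\mathrm{name}(B_i)$ and $(\lambda_i,\lambda_{i+w})\in\mathsf V$ for $1\le i\le n-w$. So the word is an $r$-solution, a contradiction. The claim follows.

Now take a terminating run of $(E[M\gamma];S)$, where $M$ is either of the two terms. Let $h$ be the history of the contents of $\gamma(x),\gamma(y)$ during the evaluation of $M$, with consecutive repetitions removed. Neither term changes the shared store. It therefore suffices to find a $k$-round reading that fits $h$ and makes the other term return the same result.

- If the result is false, perform all rounds at one moment. The reading has no subsequence in $\mathit{Goal}$, since $\mathit{Goal}$ requires two different values of $x$.
- If $N_r$ returned true, the same reading makes $M_r$ return true.
- If $M_r$ returned true, a reading of $\mathit{Goal}$ fits $h$. When $\gamma(x)\ne\gamma(y)$, $h$ is a path, and a reading of $\mathit{Err}$ fits by the claim. When $\gamma(x)=\gamma(y)$, the scan of any non-diagonal state in the goal shows that some $(x,a)(x,b)(x,a)$ with $a\neq b$ fits. In both cases, perform one round for each pair of the two readings, at the time at which that pair is matched, and pad to $k$ rounds. Then $N_r$ returns true. ∎

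## 5 Undecidability under Release/Acquire

In this section $\mathsf{Int}$ is restricted to a finite range $\{0,\dots,\kappa-1\}$.

**Theorem 7.** Let $\kappa\ge 12|K|+14$, and let $\Gamma$ consist of ten variables of type $\mathsf{ref}\,\mathsf{Int}$. From $r$ one can compute finite terms $\Gamma\vdash M_r,N_r:\mathsf{Unit}$ such that $M_r\simeq N_r$ under RA if and only if there is no $r$-solution. The terms access the shared cells only by reads and assignments.

The terms force the context to run two *tracks* $T\in\{0,1\}$ that do not synchronise. We write $\bar T=1-T$. Each track spells a word. The tracks write in turn to a *band* of three cells, and the modification order on the band aligns the two words. There are two bands. One aligns position $i$ with position $i$, and the other aligns position $i+w$ with position $i$.

#### The two terms

The ten cells are the bands $x_0,x_1,x_2$ and $y_0,y_1,y_2$, the data cells $d_0,d_1$, and the flags $f_0,f_1$. We use $z$ for either band, and read the index in $z_j$ modulo 3.

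Among the integers we choose codes for $\bot$, for $\sharp$, and for the *stamps* $(j,\lambda)\in\mathbb Z_{12}\times(K\cup\{\circ\})$. Such a stamp has *counter* $j$, *letter* $\lambda$ and *track* $j \bmod 2$. The initial stamps are $\mathsf i_j=(j,\circ)$ for $-4\le j\le-1$, and $\mathsf i_j=(j,\alpha)$ for $j=0,1$.

Let $\mathit{In}_T(k)$ read $d_T$ $k$ times, and diverge unless each value is a stamp with letter in $I$ that differs from the previous value. Let $P=P_0\parallel P_1$, where $P_T$ does the following in order:

1. $f_{\bar T}:=\sharp$;
2. $x_j:=\mathsf i_j;\ y_j:=\mathsf i_j$ for $j=T-4,\,T-2,\,T$;
3. $d_T:=\mathsf i_T$;
4. $\mathit{In}_T(r)$, then one more read of $d_T$, which must find a stamp with letter $\omega$;
5. $f_T?\bot$.

A *window* of a band is a sequence of stamps $v_{m-5},\dots,v_m$, where $v_j$ has counter $j\bmod12$. Its letters $\ell_j$ must satisfy the following condition whenever the indices are in range:

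- ($W_x$) for band $x$: $\ell_j=\ell_{j+1}$ for even $j$, and $(\ell_j,\ell_{j+2})\in\mathsf H$ whenever $\ell_j\ne\circ$;
- ($W_y$) for band $y$: $(\ell_{j+1},\ell_j)\in\mathsf V$ for even $j$ with $\ell_j\in K\setminus K_0$.

Let $\mathrm{pr}_x$ be the identity on stamps. Let $\mathrm{pr}_y$ send the stamps of track 0 with letter in $K_0$ to $\mathsf i_0$, and fix all others.

**Definition 8.** An *observation* of band $z$ consists of a non-constant *owner* map $o:\{z_0,z_1,z_2\}\to\{0,1\}$ and, for each $T$, two assignments $s_T,s'_T$ of stamps of track $T$ to the cells $z_0,z_1,z_2,d_T$. It is *legal* if there is a window $v_{m-5},\dots,v_m$ such that, writing $T=j\bmod 2$:

- (L1) $s_T(z_j)=s'_T(z_j)=v_j$ for $m-5\le j\le m$;
- (L2) $o(z_j)=T$ for $m-2\le j\le m$;
- (L3) for $j\in\{m-1,m\}$, the pair $(\mathrm{pr}_z\,s_T(d_T),\ \mathrm{pr}_z\,s'_T(d_T))$ is $(v_{j-2},v_{j-2})$, $(v_{j-2},v_j)$ or $(v_j,v_j)$.

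The *probes* are the following finitely many terms, where $c$ ranges over the cells other than the flags.

- (P1) $c?v;\ f_T?\bot$, where $v$ is neither $\bot$ nor a stamp of track $T$.
- (P2) $c?v;\ c?\bot$, where $v\ne\bot$.
- (P3) $z_j?\mathsf i_{j+3};\ z_j?\mathsf i_j$, for $-4\le j\le-2$.
- (P4) $\mathit{In}_T(r+1)$.
- (P5) For each illegal observation, a parallel pair of threads 0 and 1. Thread $T$ first writes $\sharp$ to each cell that $T$ owns; we call these writes *markers*. It then tests $z_0,z_1,z_2,d_T$ against $s_T$, and again against $s'_T$, each time taking its own band cells first. Finally it performs $c?\sharp$ on each cell $c$ that $\bar T$ owns.

Let $\mathit{Check}$ be the $\oplus$-sum of all probes. Let $\mathit{Guard}$ assume that the ten references are pairwise distinct. We set

$$M_r\triangleq \mathit{Guard};\ (P\parallel(()\oplus\mathit{Check}));\ ()\qquad\qquad N_r\triangleq\mathit{Guard};\ (P\parallel\mathit{Check});\ ().$$

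#### From a solution to a context

**Lemma 9.** If there is an $r$-solution, then $M_r\not\preceq N_r$.

*Proof.* Take a solution $\lambda_0\cdots\lambda_n$ whose width $w$ is divisible by 6. The context allocates the ten cells with content $\bot$, and runs the hole in parallel with two writers and six observers.

Writer $T$ begins with $d_T?\mathsf i_T$. Then, for $i=1,\dots,n$, with $j=2i+T$ and $v=(j,\lambda_i)$, it performs
$$x_j:=v;\quad y_j:=v;\quad d_T:=v,$$
omitting the write to $y_j$ when $T=0$ and $i\le w$.

The writes of $P_T$ and of writer $T$ form an $\mathit{hb}$-chain, which we call track $T$. In each band, number the writes of track $T$ as $e_{T-4},e_{T-2},e_T,\dots$. Since $6\mid w$, in both bands $e_j$ writes a stamp with counter $j$ to $z_j$. Any six consecutively numbered writes form a window, because the word is a solution. The observer of a band cell tests for the stamps of all the $e_j$ on that cell, in increasing order of $j$.

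With $M_r$ choosing $()$ there is a consistent execution. Order the writes on each band cell by index, after the allocation, and give every read its intended source. No event of one track is $\mathit{hb}$-before an event of the other, so the tests $f_T?\bot$ succeed.

Suppose that there is a consistent execution with $N_r$. Exactly one probe runs in it. Consecutive stamps tested by an observer differ, so by (CoR) its sources increase strictly. They therefore exhaust the stamp writes on its cell. A stamp shows its track, and each track is ordered by (CoW). Hence **on every band cell, $<$ orders the $e_j$ by index**.

This rules out (P3), since each initial stamp is written once per band. Probe (P2) fails because only the allocations write $\bot$. Probe (P1) fails because its first source would belong to track $\bar T$, and so be $\mathit{hb}$-after $f_T:=\sharp$. Probe (P4) fails because only $r$ writes to $d_T$ have a letter in $I$.

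It remains to show that the observation of a successful probe (P5) is legal. The key fact is the following.

> (∗) If thread $T$ reads from $e_p$, and thread $\bar T$ reads from $e_q$ on a cell that $\bar T$ owns, then $p\le q+1$.

Otherwise $p\ge q+3$, by parity. Then $e_{q+3}$ belongs to track $T$ and lies in ${\downarrow}e_p$, so it is $\mathit{hb}$-before the final test of $z_q$ by thread $T$. That test reads from the marker $\mu$ on $z_q$. Thread $\bar T$ wrote $\mu$ before reading from $e_q$, so $\mu<e_q<e_{q+3}$. This contradicts (CoR).

One thread owns a single cell; let $e_q$ be one of its sources there. By (∗) in both directions, the other thread reads only from $e_{q-1}$ and $e_{q+1}$ on its two cells. Both occur, one on each cell, and this determines $q$. Put $m=q+1$. Then (L2) holds.

Let $j\in\{m-1,m\}$ and $T=j\bmod2$. By (∗), every band source of thread $T$ has index at most $j$. The thread reads from $e_j$ before it tests the cells that it does not own, so by (CoR) its sources there have index at least $j-4$. Its band sources are therefore $e_{j-4},e_{j-2},e_j$, which gives (L1).

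By (CoR), the sources of thread $T$ on $d_T$ are no earlier than the last write to $d_T$ that is $\mathit{hb}$-before $e_j$. They are not $\mathit{hb}$-after $e_{j+2}$, because $e_{j+2}$ comes after $e_{j-1}$, hence after a marker that thread $T$ reads at the end. The stamps written to $d_T$ in this range project first to the stamp of $e_{j-2}$ (if $j\ge2$), and from then on to the stamp of $e_j$. The two reads respect this order, which gives (L3).

So no probe succeeds, and the context does not converge with $N_r$. ∎

#### Inserting a probe

Fix a consistent execution of an arbitrary program, and an evaluation of $P$ in it on ten distinct cells. Let $\mathit{Past}$ be the $\mathit{hb}$-downward closure of the events of this evaluation. Let $\mathit{Pre}\subseteq\mathit{Past}$ be the closure of the events that are $\mathit{po}$-before the evaluation.

A probe is *playable* if its reads can be given sources with the required values, and its markers can be given positions in $<$, so that:

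- (a) each marker is immediately before a write that is not an update, after all writes of $\mathit{Pre}$ to its cell, and before some write of $\mathit{Past}$;
- (b) each source is a marker or lies in $\mathit{Past}$. It is not before any write of $\mathit{Pre}$, any marker of the reading thread, or any write in ${\downarrow}u$, where $u\in\mathit{Past}$ is an earlier source of that thread.

**Lemma 10.** Adding a playable probe in parallel with the evaluation of $P$ gives a consistent execution.

*Proof.* An $\mathit{hb}$-path enters the new events from $\mathit{Past}$, and leaves them to an event that is $\mathit{po}$-after all of $P$. Such an event is already $\mathit{hb}$-after all of $\mathit{Past}$. So $\mathit{hb}$ is unchanged on old events. There is no cycle inside the probe, since each thread writes its markers before it reads. This gives (Acy). By (a), no marker separates an update from its source, which gives (At).

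An old write that is $\mathit{hb}$-before a marker lies in $\mathit{Pre}$, so it precedes the marker if they are on the same cell. Suppose that a marker $\mu$ is $\mathit{hb}$-before an old event $e$ on the same cell. By (a), $\mu<u$ for some $u\in\mathit{Past}$, and $u\ \mathit{hb}\ e$. So $\mu$ precedes $e$ if $e$ is a write, and precedes the source of $e$ if $e$ is a read. This gives (CoW), and (CoR) for old reads.

For new reads, (CoR) follows from (b) and (CoW). The markers of the other thread need no condition: they are $\mathit{hb}$-before the final tests only, and each final test reads from the only marker on its cell. ∎

#### From a context to a solution

**Lemma 11.** If no probe is playable, there is an $r$-solution.

*Proof.* For each $T$, choose a chain of $\mathit{hb}$-downward closed sets
$$A^T_0\subset A^T_1\subset\dots\subset A^T_{\mathrm{end}}$$
that grows by one event at a time. It starts at the closure of the write of $P_T$ to $d_T$, passes through the closure of each read of $d_T$ by $P_T$, and ends at the last of these.

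For a band cell or $c=d_T$, the *view* $A^T_t[c]$ is the $<$-last write to $c$ in $A^T_t$. By coherence, the views at $t=0$ are the initial writes of $P_T$, and at the closure of a read of $d_T$ the view on $d_T$ is the source of that read. A step of the chain changes at most one view, and only raises it. If a thread takes its sources among the views of one chain at nondecreasing times, then (b) holds as regards $\mathit{Pre}$ and earlier sources.

*Step 1: every view of track $T$ holds a stamp of track $T$, and is not in $A^{\bar T}_{\mathrm{end}}$.*

Let $u$ be such a view. If it holds $\bot$, then (P2) is playable, with the initial write of $P_T$ and $u$ as sources. If it holds any other value that is not a stamp of track $T$, then (P1) is playable, with $u$ and the source of the test $f_T?\bot$ in $P_T$. Finally, if $u$ holds a stamp of track $T$ and lies in $A^{\bar T}_{\mathrm{end}}$, then (P1) for $\bar T$ is playable in the same way.

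*Step 2: observations.*

Fix a band $z$. At a *point* $p=(t_0,t_1)$, each cell of the band has two views, one from $A^0_{t_0}$ and one from $A^1_{t_1}$. By Step 1 they are distinct, say $u'<u$. We say that the track of $u$ *owns* the cell at $p$.

Some write $g$ with $u'<g\le u$ is not an update. Otherwise (At) would give an $\mathit{rf}$-path from $u'$ to $u$, contradicting Step 1. Hence a marker satisfying (a) can be placed between the two views.

Let $p'=(t'_0,t'_1)$ be $p$ itself, or be obtained from $p$ by adding one to a coordinate. Suppose that $p$ and $p'$ have the same non-constant owner map $o$. Let $s_T$ and $s'_T$ be the values of the views of track $T$ at $p$ and at $p'$. We claim that this observation is legal.

Otherwise, consider its probe (P5). For a cell owned by $T$, place the marker between the view of $\bar T$ at $t'_{\bar T}$ and the view of $T$ at $t_T$. This is possible because these two times form one of the points $p,p'$. Let thread $T$ read from its views at $t_T$, then from its views at $t'_T$, then from the markers of $\bar T$. Its own markers precede its views. The markers of $\bar T$ follow all writes of $A^T_{t'_T}$ to their cells. So (b) holds and the probe is playable, a contradiction.

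*Step 3: a walk along the band.*

Let $U^z_T$ be the sequence of values of the views $A^T_t[d_T]$, with $\mathrm{pr}_z$ applied and consecutive repetitions removed. We claim that there are $k\ge0$ and stamps $v_0=\mathsf i_0,\ v_1=\mathsf i_1,\ v_2,\dots,v_{2k+1}$, with consecutive counters and satisfying ($W_z$), such that:

- (i) for both $T$, the sequence $U^z_T$ begins with $v_T,v_{T+2},\dots,v_{T+2k-2}$;
- (ii) for some $T$, it is a prefix of $v_T,v_{T+2},\dots,v_{T+2k}$.

Start at the point $(0,0)$. Since (P3) is not playable, the write of $\mathsf i_j$ by $P$ precedes that of $\mathsf i_{j+3}$. So the owner map is non-constant, and the observation at this point has the window $\mathsf i_{-4},\dots,\mathsf i_1$.

Suppose that the current point has window $v_{m-5},\dots,v_m$. The track $T$ of $v_{m-1}$ owns one cell. Advance its chain by one step. It keeps that cell and gains at most one more, so the owner map remains non-constant. There are two cases.

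- *The owner map is unchanged.* Apply Step 2 to the two points. By (L1) the window is unchanged. By (L3) the projected view on $d_T$ either stays the same or passes from $v_{m-3}$ to $v_{m-1}$.
- *The owner map changes.* Then the new event is a write to the band. By Step 2 the new point has a window, ending at some index $m'$, and $m'\not\equiv m \pmod{12}$ by (L2). Five of the six stamps are unchanged, so $m'\equiv m\pm1$. The case $m-1$ would remove $v_m$, whose track did not move. So the new window is $v_{m-4},\dots,v_{m+1}$ for some stamp $v_{m+1}$. The view on $d_T$ did not change. By (L3) at both points, its projection lies in $\{v_{m-3},v_{m-1}\}\cap\{v_{m-1},v_{m+1}\}$, so it is $v_{m-1}$.

Thus the projected view on $d_T$ runs through $v_T,v_{T+2},\dots$ without omission, and is at most one stamp behind the band.

The walk stops when the track that should move is at the end of its chain. Let $v_{T+2k}$ be the newest stamp of that track. The newest stamp of the other track is then $v_{T+2k+1}$, and (i) and (ii) follow.

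*Step 4: the solution.*

Apply Step 3 to band $x$, and let $T$ be given by (ii). The letters of $U^x_T$ form an $\mathsf H$-word $\lambda_0\cdots\lambda_n$ with $n\le k$. It starts with $\alpha$, and it ends with $\omega$ by the last read of $d_T$ in $P_T$. Let $w$ be its width.

The reads of $\mathit{In}_T(r)$ show that at least $r$ letters lie in $I$. There are no more, since these letters are consecutive and (P4) is not playable. By (i), both $U^x_0$ and $U^x_1$ begin with the letters $\lambda_0\cdots\lambda_{n-1}$.

It follows that $U^y_1$ begins with the letters $\lambda_0\cdots\lambda_{n-1}$, and $U^y_0$ begins with $\alpha\,\lambda_{w+1}\cdots\lambda_{n-1}$. Now apply Step 3 to band $y$. Both sequences have at least $n-w$ entries, so (ii) gives $k\ge n-w-1$. For $1\le i\le n-w-2$, (i) then shows that $v_{2i}$ has letter $\lambda_{i+w}\notin K_0$ and that $v_{2i+1}$ has letter $\lambda_i$. By ($W_y$), we get $(\lambda_i,\lambda_{i+w})\in\mathsf V$. The two remaining values of $i$ are covered by Lemma 4(1). ∎

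#### Proof of Theorem 7

If there is an $r$-solution, the terms are inequivalent by Lemma 9. Suppose that there is none. Clearly $N_r\preceq M_r$.

For the converse, take a consistent execution of $C[M_r]$. It contains finitely many evaluations of copies of $M_r$, each on ten distinct cells. Consider one that chooses $()$ instead of $\mathit{Check}$. By Lemma 11 some probe is playable there, and by Lemma 10 we may add it. The evaluation still returns $()$, so the rest of the run is unaffected. Doing this for each such evaluation in turn yields a consistent execution of $C[N_r]$. ∎

By Lemma 4(2), the two theorems have the following consequence.

**Corollary 12.** At the interface of Theorem 5 under SC, and at that of Theorem 7 under RA, equivalence of finite terms is $\Pi^0_1$-hard. Hence no proof system with a recursively enumerable set of theorems is sound and complete for it. In no fully abstract model is equality between the denotations of these terms semi-decidable.

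## 6 The Decidable Interfaces

We return to SC and unbounded integers. *Data types* $\delta$ and *flat types* $\varphi$ are given by

$$\delta ::= \iota\mid\mathsf{ref}\,\mathsf{Unit}\mid\mathsf{ref}\,\mathsf{Bool}\mid\delta\times\delta\qquad\qquad\varphi ::= \delta\mid\varphi\times\varphi\mid\delta\to\varphi .$$

**Theorem 13.** Under SC:

1. Equivalence is decidable for finite terms of data type whose free variables have flat types. If $\mathsf{Int}$ is restricted to a finite range, $\mathsf{ref}\,\mathsf{Int}$ may be counted as a data type.
2. For every type $\sigma$ that is not flat, equivalence is undecidable for finite terms of type $\mathsf{Bool}$ whose free variables all have type $\sigma$.

In particular, the interface of Theorem 7 is decidable under SC and undecidable under RA.

#### Decidability

*Proof of (1).* We use traces in the style of [13, 17]. An *abstract value* is built by pairing from constants, locations and fresh function names. A term runs on its own store, with the following visible actions:

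- an initial action, which gives abstract values for the free variables;
- a call of a function name on a data value, which suspends the caller;
- an answer to a pending call, which resumes it with an abstract value;
- the return of the final result;
- a memory action $(\ell,a,b)$, by which the context replaces the content $a$ of a shared location $\ell$ with $b$, possibly equal to $a$.

A location is shared once it has occurred in an action. When the context introduces a fresh location, the action also gives its content. Let $\mathrm{Tr}(M)$ be the set of traces of $M$ that contain the final return. We claim that $M\preceq N$ if and only if $\mathrm{Tr}(M)\subseteq\mathrm{Tr}(N)$.

Assume the inclusion, and take a terminating run of $(E[M\gamma];S)$. The term passes no function to the context. So each step belongs either to the term or to the context, where evaluating a call of a function supplied by the context counts as the context's work. Shared cells hold no locations, so the two sides have in common only the locations exchanged in actions. The run thus determines a trace of $M$, in which every access by the context to a shared cell is a memory action. The steps of the context depend only on this trace. Take a run of $N$ with the same trace, rename its private locations apart, and merge it with those steps. This gives a terminating run of $(E[N\gamma];S)$.

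Conversely, assume $M\preceq N$ and let $a_0\cdots a_n\in\mathrm{Tr}(M)$. We build a context that enforces this trace with locks, as in [9, 17]. It allocates the locations that it introduces in the trace, and Boolean locks $l_1,\dots,l_{n+1}$, of which only $l_1$ is true. It instantiates the free variables according to $a_0$. *Turn $i$* is the code
$$\mathsf{assume}\,(\mathsf{CAS}\ l_i\ \mathsf{true}\ \mathsf{false});\quad \mathit{act}_i;\quad l_{i+1}:=\mathsf{true},$$
where $\mathit{act}_i$ depends on $a_i$:

- For a call or the final return, it checks the value received against $a_i$. It checks that each newly disclosed location differs from all those known so far, and records it in a private cell.
- For an answer, it initialises the locations introduced by $a_i$.
- For a memory action, it is $\mathsf{assume}\,(\mathsf{CAS}\,\ell\,a\,b)$.

A function name is implemented by choosing one of its calls in the trace, executing the turns of that call and of its answer, and returning the prescribed value. This definition is well founded, since names in that value are called only later. The continuation of the hole executes the turn of the final return, and a parallel thread executes the turns of the memory actions. The program ends with $\mathsf{assume}\ !l_{n+1}$.

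This context converges with $M$, hence with $N$. In a terminating run, every turn is executed exactly once, in order. A caller is idle from its call until its answer, so we may place each action at its turn. This exhibits $a_0\cdots a_n$ as a trace of $N$, and proves the claim.

It remains to decide the inclusion. Regard $\Omega$ as stuck. A finite term is simply typed and receives no λ-abstraction from the store or from the context. By strong normalisation, each of its runs has finitely many steps other than memory actions. Each step has finitely many outcomes, up to renaming of locations, function names, and integers not occurring in $M$ or $N$. By König's lemma, the number of such steps has a bound, which can be computed by search.

Up to renaming, all runs therefore use a computable finite pool of integers, locations and names. Over this pool the two transition systems are finite automata, and inclusion is decidable. ∎

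#### Undecidability

*Proof of (2).* Descend in $\sigma$ through components of products and codomains of arrows. Since $\sigma$ is not flat, one can reach either a type $\mathsf{ref}\,\theta$ with $\theta$ as in Theorem 5, or an arrow whose domain has such a reference type or an arrow as a component.

Every type has a default value, built from constants, fresh cells and constant functions. By projecting, applying to defaults and padding with defaults, a variable of type $\sigma$ can therefore stand for a variable of one of the types
$$\mathsf{ref}\,\theta,\qquad \mathsf{ref}\,\theta\to\mathsf{Unit},\qquad(\mathsf{Unit}\to\mathsf{Unit})\to\mathsf{Unit}.$$
This translation preserves equivalence, since $\simeq$ is a congruence. It preserves inequivalence, since a distinguishing context can apply the converse padding. So it suffices to treat these three types.

The first is Theorem 5. For the second, the terms allocate $x$ and $y$, pass them to two free variables, and continue as in Theorem 5. The distinguishing context saves and initialises the two references, and then raises a flag that its writer assumes before starting.

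For the third type we adapt the weak simulation of counter machines used in [3, 10, 11]. Take a deterministic two-counter machine that can halt only with both counters at zero. Its transitions are increments, decrements and successful zero tests.

The terms have a free variable $s$, and a free variable $x_t$ for each transition $t$. A private cell $\mathit{pc}$ holds the last transition taken, and initially a start value. A private cell $\mathit{bad}$ is initially false. With $u$ ranging over the values that $t$ may follow in the control graph, put
$$\mathit{step}(t)\triangleq\Big(\bigoplus_u\mathsf{assume}\,(\mathsf{CAS}\ \mathit{pc}\ u\ \mathit{busy})\Big);\ x_t(\lambda\_.());\ \mathit{pc}:=t .$$

Let $g$ be the function that chooses nondeterministically among:

- $\mathit{step}(t)$, for a zero test $t$;
- $\mathit{step}(t)$; (if $!\mathit{pc}$ is a zero test of $c$ then $\mathit{bad}:=\mathsf{true}$); $\mathit{step}(t')$, for an increment $t$ and a decrement $t'$ of the same counter $c$.

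The term $M$ evaluates $s\,g$, assumes that $!\mathit{pc}$ is a transition into the halting state, and returns true. The term $N$ also assumes $!\mathit{bad}$ before returning. Clearly $N\preceq M$.

In a terminating run, the steps are mutually exclusive and follow a path of the control graph to the halting state. Along this path, the value of a counter is the number of calls of $g$ that are between their two steps on that counter.

If the machine does not halt, some zero test of $c$ is taken while such a call for $c$ exists. Reschedule the conditional of that call to just after this test. It then sets $\mathit{bad}$, so $M\preceq N$.

If the machine halts, let $s$ make the required number of calls in parallel, and let the $x_t$ enforce the true sequence of transitions with locks. Then $M$ can terminate. The cell $\mathit{bad}$ can never be set, so $N$ cannot. ∎

## 7 Conclusions, Related and Future Work

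We have shown that shared first-order store is enough to make equivalence of finite concurrent programs undecidable. The terms of Theorems 5 and 7 take a bounded number of steps, and the whole computation is carried out by the context. Fully abstract models may still exist, but by Corollary 12 they cannot be effective on finite programs. This applies to any extension of the semantics of [17] to shared store. Our results do not bear on the completeness question left open there for unshared store.

**Contextual equivalence.** Ghica, Murawski and Ong [10] proved equivalence undecidable for finitary concurrent Algol; see also [6]. Bouajjani, Emmi, Enea and Hamza [3] proved linearizability undecidable for unboundedly many threads. These results let the environment activate code of the term arbitrarily often. We reuse that idea only in the last case of Theorem 13. The sequential classification of Murawski and Tzevelekos [15] places the interface of Theorem 5, for cells holding references, on the decidable side.

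**Semantics of shared memory.** Brookes's full abstraction theorem [4] allows contexts to update several variables atomically. Svyatlovskiy, Mermelstein and Lahav [18] pointed out the importance of this assumption, which Example 1 illustrates. They gave a semantics for single-variable primitives that is fully abstract on loop-free code.

For a release/acquire model, Dodds, Batty and Gotsman [7] gave an infinite fully abstract denotation of single-threaded code blocks, and a finite one that loses full abstraction. Like the memory actions of Section 6, their denotations record the accesses of the context. Dvir, Kammar and Lahav [8] gave an adequate RA semantics for a functional language with parallel pairs. We know of no earlier undecidability result for loop-free code at order zero under either memory model.

Reachability under RA is undecidable [1]; see [5] for recent work. That result depends on loops in the program, whereas reachability is decidable for closed finite programs.

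**Techniques.** The scans of Section 4 are a form of the double collect of snapshot algorithms [2]. Letting one party detect every faulty encoding of a computation is a classical method, used over infinite alphabets by Neven, Schwentick and Vianu [16]. Their automata read the entire word, while our terms see only a subsequence of bounded length.

**Future work.** The terms of Theorem 7 use parallel pairs and a large, though fixed, set of values. We do not know whether the result holds for single-threaded terms, as in [7], or for Boolean cells. Its proof uses two incompatible alignments of the tracks, which strong release/acquire [12] forbids. It also uses the fact that every update synchronises with its source, which fails for relaxed accesses. The finite-data problem remains open for those models and for TSO.
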